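\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\free}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal matrix sizes for non-commutative positive kernels]
{Optimal matrix sizes for testing non-commutative positive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalyuzhny\u{\i}-Verbovetzki\u{\i} and Vinnikov proved that positivity of a
non-commutative kernel can be tested by matrix substitutions. To reach the
coefficients of degree at most $m$ in $N$ indeterminates they used matrices of
size exponential in $m$. We find the optimal sizes. For jointly nilpotent
substitutions the answer is $m+1$. For substitutions from a neighbourhood of
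zero it is $(1+o(1))\,m/(2\log_N m)$ for each $N\ge2$. The latter rests on an
asymptotically sharp Amitsur--Levitzki theorem for a fixed number of variables:
the least degree of a polynomial identity of $n\times n$ matrices in $N$
variables is $2n\log_N n+O(n\log\log n)$. We also describe the series that are
positive at one given size, and find the optimal size for the nilpotent test on
the diagonal.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{s:intro}

Positivity of an expression in non-commuting indeterminates can often be read
off from its values on matrices of all sizes. This is so for sums of squares
\cite{Hel,McC} and, by a theorem of Kalyuzhny\u{\i}-Verbovetzki\u{\i} and
Vinnikov \cite{KV}, for positive kernels; see \cite{BV,BMV} for the surrounding
theory. Here we determine what the matrices of one fixed size detect, and how
large they must be to detect a given degree.

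Throughout, $N\ge2$ and $\E\ne0$ is a Hilbert space. Let $\free_N$ be the set of
words in the letters $1,\dots,N$, let $|w|$ be the length of a word $w$, and put
$\M_n=(\C^{n\times n})^N$. For $Z\in\M_n$ and $w=i_1\cdots i_t$ write
$Z^w=Z_{i_1}\cdots Z_{i_t}$. The set of $Z\in\M_n$ with $Z^w=0$ whenever
$|w|\ge r$ is denoted by $\Nilp_N(n,r)$, and $\Nilp_N(n)$ is the union of these
sets over $r$. We consider formal power series
$$
K(z,z')=\sum_{w,w'\in\free_N}K_{w,w'}\,z^w(z'^{\,w'})^*,\qquad
K_{w,w'}\in\mathcal L(\E),
$$
where $*$ reverses a monomial. If the sum is finite, $K$ is called a
\emph{hereditary polynomial}. Put
$$
K^{[m]}=(K_{w,w'})_{|w|,|w'|\le m},\qquad
\mathfrak q_K(h)=\sum_{w,w'}\langle K_{w,w'}h_{w'},h_w\rangle,
$$
where $h=(h_w)$ is a finitely supported family in $\E$. The series $K$ is a
\emph{positive non-commutative kernel} if $\mathfrak q_K\ge0$, that is, if
$K^{[m]}\ge0$ for all $m$.

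For $Z,Z'\in\M_n$ let
$$
K^{t,t'}(Z,Z')=\sum_{|w|=t,\ |w'|=t'}K_{w,w'}\otimes Z^w(Z'^{\,w'})^*.
$$
We say that $K$ \emph{converges on} $\Omega\subset\M_n$ if
$\sum_{t,t'}\|K^{t,t'}(Z,Z')\|<\infty$ for all $Z,Z'\in\Omega$, and we then
write $K(Z,Z')=\sum_{t,t'}K^{t,t'}(Z,Z')$. Every series converges on
$\Nilp_N(n)$. By Cauchy's inequalities, a series that is convergent in the sense
of \cite{KV} converges on a small ball. (All balls are centred at $0$ and taken
in the Hilbert--Schmidt norm.) Finally, $K$ is \emph{positive on} $\Omega$ if
$$
\sum_{a,b}\langle K(Z^{(a)},Z^{(b)})\xi_b,\xi_a\rangle\ge0
$$
for all finite families $Z^{(a)}\in\Omega$ and $\xi_a\in\E\otimes\C^n$.

Theorems 1 and 2 of \cite{KV} say that $K$ is a positive non-commutative kernel
if and only if it is positive on $\Nilp_N(n)$ for all $n$ or, in the convergent
case, near $0\in\M_n$ for all $n$. Their proofs obtain $K^{[m]}\ge0$ from
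matrices of size $(N+1)^m$, and Theorem 4 of \cite{KV} lowers this to
$\sum_{t\le m}N^t$. Our main result gives the optimal sizes. Let $\delta_N(n)$
be the least degree of a non-zero polynomial in $N$ non-commuting indeterminates
that vanishes on $\M_n$.

\begin{theorem}\label{main}
\textup{(i)} A series $K$ is positive on $\Nilp_N(n)$ if and only if
$K^{[n-1]}\ge0$. Thus the least size of jointly nilpotent matrices that forces
$K^{[m]}\ge0$ is $m+1$.

\textup{(ii)} Let $\nu_N(m)$ be the least $n$ such that $K^{[m]}\ge0$ for every
series $K$ that converges and is positive on some ball in $\M_n$. Then
$\nu_N(m)=\min\{n:\delta_N(n)>m\}$ and, for fixed $N$ and $m\to\infty$,
$$
\nu_N(m)=\frac{m}{2\log_Nm}
\left(1+O\Bigl(\frac{\log\log m}{\log m}\Bigr)\right).
$$
The value of $\nu_N(m)$ is unchanged if $K$ ranges only over hereditary
polynomials.
\end{theorem}

We deduce this theorem in Section~\ref{s:proofs1,4} from the next two. The first
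of them treats one size at a time. An \emph{identity of} $\Omega$ is a
polynomial $f=\sum f_wz^w$ with complex coefficients that vanishes on $\Omega$.

\begin{theorem}\label{fixed}
Let $\Omega\subset\M_n$ be a non-empty set invariant under unitary similarities
and under multiplication by scalars of modulus one, and let $K$ converge on
$\Omega$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is positive on $\Omega$.
\item[(b)] $\mathfrak q_K(h)\ge0$ for every finitely supported $h$ such that
$\sum_w\overline{f_w}\,h_w=0$ for all homogeneous identities $f$ of $\Omega$.
\item[(c)] There is a positive non-commutative kernel $\widetilde K$ such that
$\widetilde K^{t,t'}=K^{t,t'}$ on $\Omega\times\Omega$ for all $t,t'$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{s:proof2}. It uses averaging over a torus, as in
\cite[Lemma 1]{KV}, and the duality between identities and spans of matrix
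products, which is also exploited in \cite{NV}.

Most of our work goes into estimating $\delta_N(n)$. The Amitsur--Levitzki
theorem \cite{AL} says that $n\times n$ matrices satisfy no identity of degree
less than $2n$, and do satisfy the standard identity
$\sum_{\sigma\in S_{2n}}\operatorname{sgn}(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(2n)}=0$. Hence $\delta_N(n)\ge2n$, with equality
for $N\ge2n$. This is the bound used for non-commutative identity testing in
\cite{BW} and for matrix product states in \cite{NV}. An identity has
exponentially many monomials \cite{AMR}, but this again gives only a linear
bound on its degree. For small sizes more is known; for instance
$\delta_2(4)\ge13$ by a recent computation \cite{DK}. We know of no earlier
lower bound for $\delta_N(n)$ that is superlinear in $n$.

\begin{theorem}\label{PI}
For all $N\ge2$ and $n\ge2$,
$$
2n\log_Nn-16\,n\log_N\log_2n-512\,n\ \le\ \delta_N(n)\ \le\
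2n\lceil\log_N2n\rceil .
$$
In particular $\delta_N(n)\sim2n\log_Nn$ for every fixed $N$.
\end{theorem}

The upper bound is immediate: substitute into the standard identity $2n$
distinct words of length $\lceil\log_N2n\rceil$. The result is non-zero because
distinct words of equal length generate a free semigroup. The lower bound is
proved in Section~\ref{s:proof3}. We do not obtain the exact value of
$\delta_N(n)$, and we do not know whether the term with the double logarithm can
be removed.

Theorems 3 and 4 of \cite{KV} show that in the nilpotent case it is enough to
test on the diagonal $Z=Z'$, and that $\Nilp_N(\sum_{t\le m}N^t,m+1)$ suffices
for degree $m$. Here the optimal size depends on $\E$.

\begin{theorem}\label{diag}
Let $e=\dim\E\le\infty$ and $\tau=\sum_{t=0}^m\min(N^t,eN^{m-t})$. If
$K(Z,Z)\ge0$ for all $Z\in\Nilp_N(\tau,m+1)$, then $K^{[m]}\ge0$. On the other
hand, there is a hereditary polynomial $K$ with $K^{[m]}\not\ge0$ such that
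$K(Z,Z)\ge0$ for all $Z\in\Nilp_N(n,m+1)$ and all $n<\tau$.
\end{theorem}

For scalar kernels $\tau$ is of order $N^{m/2}$, roughly the square root of the
size in \cite{KV}. The proof is in Section~\ref{s:proofs1,4}.

\section{Proof of Theorem~\ref{fixed}}
\label{s:proof2}

We write $\be_1,\be_2,\dots$ for standard basis vectors. Let
$\mathcal V_t\subset\C^{N^t}$ be the span of the vectors
$(\overline{(Z^w)_{xy}})_{|w|=t}$, where $Z\in\Omega$ and $1\le x,y\le n$. Its
orthogonal complement consists of the coefficient vectors of the homogeneous
identities of $\Omega$ of degree $t$. So the condition on $h$ in (b) says that
$(h_w)_{|w|=t}\in\E\otimes\mathcal V_t$ for all $t$. For $Z\in\Omega$ and
$\xi\in\E\otimes\C^n$ put
$$
v^t(Z,\xi)=\bigl((I\otimes Z^w)^*\xi\bigr)_{|w|=t}
\in\E\otimes\mathcal V_t\otimes\C^n .
$$
Then
\begin{equation}\label{form}
\langle K^{t,t'}(Z,Z')\xi',\xi\rangle=\sum_{|w|=t,\ |w'|=t'}
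\bigl\langle(K_{w,w'}\otimes I)\,v^{t'}(Z',\xi')_{w'},\,v^t(Z,\xi)_w\bigr\rangle .
\end{equation}
We need the following lemma.

\begin{lemma}\label{l:span}
The vectors $v^t(Z,\xi)$ span $\E\otimes\mathcal V_t\otimes\C^n$.
\end{lemma}

\begin{proof}
It suffices to treat $\E=\C$. For unitary $U$ we have
$v^t(UZU^*,U\xi)=(I\otimes U)v^t(Z,\xi)$. Hence the span is invariant under
$I\otimes\C^{n\times n}$, so it has the form $\mathcal V\otimes\C^n$. Here
$\mathcal V$ is spanned by the $\C^n$-coordinates of the vectors $v^t(Z,\xi)$,
so $\mathcal V=\mathcal V_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
(a)$\Rightarrow$(b). Let $h$ be as in (b). By Lemma~\ref{l:span} there are
finitely many triples $(t_a,Z^{(a)},\xi_a)$ such that
$(h_w\otimes\be_1)_{|w|=t}=\sum_{a:\,t_a=t}v^t(Z^{(a)},\xi_a)$ for all $t$. By
\eqref{form} and termwise integration over the unit circle with normalized
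measure,
\begin{align*}
\mathfrak q_K(h)&=\sum_{a,b}\langle K^{t_a,t_b}(Z^{(a)},Z^{(b)})\xi_b,\xi_a\rangle\\
&=\iint\sum_{a,b}\bigl\langle K(\zeta Z^{(a)},\eta Z^{(b)})\,
\eta^{t_b}\xi_b,\ \zeta^{t_a}\xi_a\bigr\rangle\,d\zeta\,d\eta .
\end{align*}
The integrand is continuous, and its Riemann sums over equal grids in $\zeta$
and $\eta$ are non-negative by (a).

(b)$\Rightarrow$(c). Let $\Pi_t$ be the orthogonal projection onto
$\E\otimes\mathcal V_t$. Define $\widetilde K$ by multiplying each block
$(K_{w,w'})_{|w|=t,|w'|=t'}$ by $\Pi_t$ on the left and by $\Pi_{t'}$ on the
right. Then $\mathfrak q_{\widetilde K}\ge0$ by (b), and the right-hand side of
\eqref{form} is the same for $\widetilde K$ as for $K$.

(c)$\Rightarrow$(a). By \eqref{form}, each partial sum
$\sum_{t,t'\le m}\widetilde K^{t,t'}$ is positive on $\Omega$. Let
$m\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{PI}}
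\label{s:proof3}

An entry of $f(Z)$ is a sum of monomials, and each monomial describes a walk on
the set of matrix indices. We shall show that if $f$ is an identity of $\M_n$,
then one of these walks crosses each of about $\frac12\log_Nn$ widely spaced
thresholds almost $2n$ times, and uses at most half of its steps to do so.

The number of crossings is estimated in Lemma~\ref{l:key}. We prove that lemma
by transposing Young diagrams, a device used by Razmyslov \cite{Raz} for the
Nagata--Higman theorem. This turns it into an interpolation problem on matrices
of a smaller size $k$, which we solve in Lemmas~\ref{l:growth}
and~\ref{l:interp} by the usual cut-off method of the $\bar\partial$-theory.

Besides Schur--Weyl duality \cite{FH}, we use the following results.
\begin{enumerate}
\item[(A)] (Amitsur; see \cite[Section 3.2]{Row}.) If $f$ is not an identity of
$\M_d$, then $\det f(X)$ does not vanish identically on $\M_d$.
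\item[(P)] (\cite{Pro,Raz}.) The polynomial invariants of a tuple of matrices
under simultaneous similarity are generated by traces of words.
\item[(H)] (\cite[Theorem 4.4.2]{Hor}.) Let $\varphi$ be plurisubharmonic on
$\C^\kappa$, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with
$\int|\alpha|^2e^{-\varphi}<\infty$. Then $\alpha=\bar\partial u$ for some $u$
with $\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}<\infty$.
\item[(S)] (A special case of \cite[Th\'eor\`eme 1]{Sko}.) Let $F$ and
$g=(g_1,\dots,g_l)$ be holomorphic on a ball $B\subset\C^\kappa$, with
$|g|\le1$. If $\int_B|F|^2|g|^{-2(\kappa+2)}<\infty$, then $F=\sum g_iF_i$ with
$F_i$ holomorphic on $B$.
\end{enumerate}

Fix integers $k,d\ge1$. For $T\in\M_k$ and $X\in\M_d$ put
$$
\Delta(T)=\det\Bigl(I+\sum_iT_iT_i^*\Bigr)^{1/2},\qquad
L_T(X)=I-\sum_iX_i\otimes T_i,\qquad \pi_T(X)=\det L_T(X).
$$
Since $\Delta^2$ is the sum of the squared moduli of the maximal minors of
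$[I,T_1,\dots,T_N]$, the function $\log\Delta$ is plurisubharmonic and
$\Delta^2\ge1+\|T\|^2$. Let $g(T)$ be the vector of coefficients of the
polynomial $\pi_T(X)-1$ in the entries of $X$. The components of $g$ are
homogeneous invariants of positive degree. By (P) they lie in the ideal
$\mathfrak m$ of $\C[\M_k]$ generated by the functions $\tr T^w$,
$w\ne\emptyset$.

In the next two lemmas $C$ denotes constants independent of $T$, and the norm of
a polynomial in $X$ is the Euclidean norm of its coefficients.

\begin{lemma}\label{l:growth}
On $\M_k$ we have $|g|+|\partial g|\le C\Delta^d$. If $|g(T)|\le1$ and
$|w|\le d$, then $\|T^w\|\le C\Delta(T)$.
\end{lemma}

\begin{proof}
The matrix $L_T(X)$ is the product of the block row
$[I,I_d\otimes T_1,\dots,I_d\otimes T_N]$ and a block column that does not
depend on $T$. The singular values of the block row are at least $1$, and their
product is $\Delta^d$. Hence every minor of $L_T(X)$, as a polynomial in $X$,
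has norm at most $C\Delta^d$. The derivatives of $\pi_T$ with respect to $T$ are
combinations of minors times entries of $X$, so the first assertion follows.

Let $\mathcal C$ be the set of pairs $(\pi,G)$ of polynomials on $\M_d$ of
degree at most $dk$, with $\pi$ scalar and $G$ valued in $\C^{d\times d}$, such
that:
\begin{itemize}
\item $\pi(0)=1$, $\|\pi-1\|\le1$ and $\|G\|=1$;
\item each homogeneous Taylor component of $G/\pi$ at $0$ is the evaluation of a
non-commutative polynomial.
\end{itemize}
Each of these conditions is closed, so $\mathcal C$ is compact. If
$(\pi,G)\in\mathcal C$, the lowest non-zero homogeneous component of $G$ is also
that of $G/\pi$. Its determinant is not identically zero by (A), so
$\det G\not\equiv0$. Thus $\|\det G\|\ge c>0$ on $\mathcal C$.

Now let $|g(T)|\le1$, fix indices $x,y\le k$, and consider
$$
H(X)=(I_d\otimes\be_x^*)L_T(X)^{-1}(I_d\otimes\be_y)=\sum_w(T^w)_{xy}X^w,
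\qquad G=\pi_TH .
$$
By Cramer's rule $G$ is a polynomial of degree at most $dk$. By Jacobi's formula
for the minors of an inverse, $\pi_T\det H$ is, up to sign, a minor of $L_T$.
Since $\|\pi_T\|\le2$, this gives
$$
\|\det G\|=\|\pi_T^{d-1}\cdot\pi_T\det H\|\le C\Delta^d .
$$
If $G\ne0$, then $(\pi_T,G/\|G\|)\in\mathcal C$, so $c\|G\|^d\le C\Delta^d$. In
all cases, therefore, $\|G\|\le C\Delta$. It follows that the Taylor components
of $H=G/\pi_T$ of degree at most $d$ have norm at most $C\Delta$. The functions
$X^w$ with $|w|\le d$ are linearly independent, because $\delta_N(d)\ge2d$.
Hence $|(T^w)_{xy}|\le C\Delta$ for these $w$.
\end{proof}

\begin{lemma}\label{l:interp}
Let $\Phi(T)=\prod_{t=1}^j(T^{w_t})_{x_ty_t}$, where $\sum|w_t|=m$. Then there
is a homogeneous polynomial $\Psi$ of degree $m$ on $\M_k$ such that
$\Phi-\Psi\in\mathfrak m$ and, for every unitary $U$, the degree of
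$\Psi(U^*TU)$ in the first row of $[T_1,\dots,T_N]$ is at most
$$
j+m/d+8dNk^2 .
$$
\end{lemma}

\begin{proof}
Put $\kappa=Nk^2=\dim\M_k$ and $a=j+m/d$. Cut each $w_t$ into
$\lceil|w_t|/d\rceil$ words of length at most $d$. Lemma~\ref{l:growth} then
gives $|\Phi|\le C\Delta^a$ on the set $\{|g|\le1\}$.

Choose a smooth function $\chi_0$ on $\mathbb R$ equal to $1$ on
$(-\infty,\frac14]$ and to $0$ on $[1,\infty)$, and put $\chi=\chi_0(|g|^2)$.
The form $\alpha=\bar\partial(\chi\Phi)=\Phi\,\bar\partial\chi$ is supported in
$\{\frac12\le|g|\le1\}$ and satisfies $|\alpha|\le C\Delta^{a+d}$. With the
plurisubharmonic weight
$$
\varphi=2(\kappa+2)\log|g|+2(a+d+\kappa+1)\log\Delta
$$
we obtain
$\int|\alpha|^2e^{-\varphi}\le C\int(1+\|T\|^2)^{-\kappa-1}<\infty$. By (H),
$\alpha=\bar\partial u$ for some $u$ with
\begin{equation}\label{u}
\int_{\M_k}|u|^2\,|g|^{-2(\kappa+2)}\,\Delta^{-2(a+d+\kappa+3)}<\infty .
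\end{equation}
The function $F=\chi\Phi-u$ is entire. Put $A=a+(d+1)(\kappa+3)\le a+8d\kappa$.
From \eqref{u}, $|g|\le C\Delta^d$ and $|\chi\Phi|\le C\Delta^a$ we get
$\int|F|^2\Delta^{-2A}<\infty$.

Let $\Psi$ be the homogeneous component of $F$ of degree $m$. On a small ball we
have $\chi=1$ and $\Phi-F=u$, so $\Phi-F=\sum g_iF_i$ there, by \eqref{u} and
(S). The $g_i$ are homogeneous, so taking components of degree $m$ gives
$\Phi-\Psi\in\mathfrak m$.

The function $\Psi$ is a Fourier coefficient of $F(\zeta T)$, $|\zeta|=1$, and
$\Delta$ is invariant under $T\mapsto\zeta U^*TU$. Hence
$\int|\Psi(U^*TU)|^2\Delta^{-2A}<\infty$ for every unitary $U$. Let $y$ be the
first row of $[T_1,\dots,T_N]$. The minors of $[I,T_1,\dots,T_N]$ are affine in
$y$, so $\Delta^2\le C'(1+|y|^2)$, where $C'$ depends only on the other rows. By
Fubini's theorem, for almost all values of the other rows,
$$
\int|\Psi(U^*TU)|^2(1+|y|^2)^{-A}\,dy<\infty .
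$$
This forces the degree in $y$ to be at most $A$.
\end{proof}

Next we recall the description of trace polynomials by symmetric groups
\cite{Pro,Raz}, in the form we need. Fix $m\ge0$ and $j\ge1$, put $M=m+j$, and
let $S_m\subset S_M$ permute the first $m$ positions. Let $\mathcal T$ be the
space of families $p=(p_w)_{|w|=m}$ in the group algebra $\C S_M$ such that
$\sigma p_w\sigma^{-1}=p_{\sigma w}$ for all $\sigma\in S_m$, where $\sigma$
permutes the positions of $w$. For $Z\in\M_s$ and
$Y_1,\dots,Y_j\in\C^{s\times s}$ put
$$
p[Z,Y]=\sum_{w=i_1\cdots i_m}\tr\bigl(p_w\cdot
Z_{i_1}\otimes\dots\otimes Z_{i_m}\otimes Y_1\otimes\dots\otimes Y_j\bigr),
$$
where $S_M$ permutes the factors of $V^{\otimes M}$, $V=\C^s$. A permutation
contributes a product of traces, one for each of its cycles. Conversely, by
averaging over $S_m$, every product of traces that has degree $m$ in $Z$ and is
linear in each $Y_t$ is of the form $p[Z,Y]$.

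Give $\mathcal T$ the inner product for which the permutations are orthonormal
in each component. Let $\mathcal O\subset\mathcal T$ consist of the families
that involve only permutations each of whose cycles meets $\{m+1,\dots,M\}$. A
product of traces comes from $\mathcal O$ if every trace contains some $Y_t$. It
comes from $\mathcal O^\perp$ if it has a factor $\tr Z^w$ with $w\ne\emptyset$.

For a partition $\lambda$ of $M$ let $\varepsilon_\lambda\in\C S_M$ be the
corresponding central idempotent. Let $R_k$ be the sum of the
$\varepsilon_\lambda$ with at most $k$ rows, and $C_k$ the sum of those with at
most $k$ columns. Define $R'_k,C'_k\in\C S_m$ in the same way. Right
multiplication by any of these idempotents is an orthogonal projection of
$\mathcal T$. The automorphism
$\omega:\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ of $\C S_M$ preserves
$\mathcal T$ and $\mathcal O$. It sends $\varepsilon_\lambda$ to
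$\varepsilon_{\lambda'}$, where $\lambda'$ is the transposed partition, and it
interchanges $R_k$ with $C_k$ and $R'_k$ with $C'_k$.

\begin{lemma}\label{l:dict}
Let $p\in\mathcal T$ be evaluated on $s\times s$ matrices.
\begin{enumerate}
\item[(i)] $p[Z,Y]\equiv0$ if and only if $pR_s=0$.
\item[(ii)] If $s\ge M$ and $p\varepsilon_\lambda\ne0$, then some monomial of
$p[Z,Y]$ has, for each $x$, degree $\lambda_x$ in the $x$-th row of
$[Z_1,\dots,Z_N,Y_1,\dots,Y_j]$.
\item[(iii)] If $p[Z,Y]$ has degree at most $r$ in the first row of
$[Z_1,\dots,Z_N]$, then $pR_s=pR_sC'_r$.
\item[(iv)] If $s\ge M$, $r\le s$, and $p[Z,Y]=0$ whenever all $Z_i$ have range
in $\C^r\subset\C^s$, then $pR'_r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be an operator on $V^{\otimes M}$ commuting with $S_m$. The expression
$$
\sum_w\tr(p_w\Pi\cdot Z_{i_1}\otimes\dots\otimes Z_{i_m}
\otimes Y_1\otimes\dots\otimes Y_j)
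$$
is the restriction to the diagonal of a multilinear form that is symmetric in
$m$ copies of $Z$. So it vanishes identically only if $p_w\Pi=0$ for all $w$.
Also, an element $\gamma\in\C S_M$ annihilates $V^{\otimes M}$ exactly when
$\gamma R_s=0$. Taking $\Pi=I$ gives (i).

For (ii), let $\Pi$ be the coordinate projection onto the weight space of weight
$\lambda$. The expression above is then the part of $p[Z,Y]$ with the prescribed
row degrees. The weight space contains the irreducible $S_M$-module of type
$\lambda$, so $p_w\Pi\ne0$ for some $w$.

For (iii), let $W\subset V^{\otimes m}$ be spanned by the basis tensors with
more than $r$ factors $\be_1$. For (iv), let $W=(\C^r)^{\otimes m}$. In both
cases the hypothesis says that the expression vanishes for the coordinate
projection $\Pi$ onto $W\otimes V^{\otimes j}$. As $p_w$ commutes with $GL(V)$,
it annihilates $W'\otimes V^{\otimes j}$, where $W'$ is the $GL(V)$-module
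generated by $W$. In case (iii), $W$ contains all highest weight vectors of
$V^{\otimes m}$ whose weight has first part greater than $r$, so
$W'\supset(1-C'_r)V^{\otimes m}$. In case (iv), it contains all those whose
weight has at most $r$ parts, so $W'\supset R'_rV^{\otimes m}$. Both assertions
follow.
\end{proof}

\begin{lemma}\label{l:key}
Let $s\ge m+j$ and $k,d\ge1$. Let $P$ be a non-zero polynomial in $Z\in\M_s$,
column vectors $\beta_1,\dots,\beta_l$ and row vectors
$\gamma_1,\dots,\gamma_l$ that is a linear combination of products
$$
\prod_{t=1}^j\gamma_{x_t}Z^{w_t}\beta_{y_t},\qquad\sum_t|w_t|=m .
$$
Suppose that $P$ has degree at most $k$ in the first row of
$[Z_1,\dots,Z_N,\beta_1,\dots,\beta_l]$, and put
$r=\lfloor j+m/d+8dNk^2\rfloor$. Then $P$ is non-zero at some point where all
rows of the $Z_i$ after the $r$-th are zero.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$ and $r<s$. Suppose that $P$ vanishes at all such
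points. Take a non-zero component of $P$ that is homogeneous in each vector, and
polarize it completely in the $\beta$'s and the $\gamma$'s. This preserves both
the degree bound and the vanishing. The result is a non-zero combination of
products $\prod_{t=1}^j\gamma_{\sigma(t)}Z^{w_t}\beta_t$ with $\sigma\in S_j$.
It therefore equals $p[Z,Y]$ at $Y_t=\beta_t\gamma_t$, for some non-zero
$p\in\mathcal O$.

By linearity in each $Y_t$, the degree bound and the vanishing hold for
$p[Z,Y]$ with arbitrary $Y_t$. Lemma~\ref{l:dict}(ii) and (iv) give $p=pC_k$ and
$pR'_r=0$. Hence $q=\omega(p)$ satisfies
\begin{equation}\label{q}
0\ne q\in\mathcal O,\qquad q=qR_k,\qquad qC'_r=0 .
\end{equation}

Now evaluate $q$ on $k\times k$ matrices. Since $q\in\mathcal O$, the
coefficient in $q[T,Y]$ of each monomial in the entries of $Y$ is a linear
combination of products of the kind treated in Lemma~\ref{l:interp}. Applying
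that lemma to each coefficient, we get
$$
q[T,Y]=\Psi(T,Y)+\sum_{0<|w|\le m}\tr(T^w)\,\Theta_w(T,Y),
$$
where all terms have degree $m$ in $T$ and are linear in each $Y_t$. Average
this equality over simultaneous unitary similarities of $(T,Y)$. The polynomials
$\Psi$ and $\Theta_w$ become invariant, and $\Psi$ has degree at most $r$ in the
first row of $[T_1,\dots,T_N]$. By (P),
$$
q[T,Y]=\psi[T,Y]+\theta[T,Y]\qquad\text{with }
\psi\in\mathcal T,\ \theta\in\mathcal O^\perp .
$$
Lemma~\ref{l:dict}(i) and (iii) give $(q-\psi-\theta)R_k=0$ and
$\psi R_k=\psi R_kC'_r$. Together with \eqref{q} this yields
$$
\langle q,q\rangle=\langle q,\psi R_k\rangle+\langle q,\theta R_k\rangle
=\langle qC'_r,\psi R_k\rangle+\langle q,\theta\rangle=0,
$$
a contradiction.
\end{proof}

It remains to choose the walk. Let $f\ne0$ be homogeneous of degree $m\ge1$, and
put $M=m+1$, $s=2M$ and $\rho_0=\lfloor\sqrt M\rfloor$. Consider
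$$
\Phi(Z,b,c)=c\,f(Z)\,b,
$$
where $Z\in\M_s$, $b$ is a column and $c$ is a row. Every monomial of $\Phi$ has
the form
$$
c_{x_0}(Z_{i_1})_{x_0x_1}\cdots(Z_{i_m})_{x_{m-1}x_m}b_{x_m}
$$
for some walk $x_0,\dots,x_m$. Its \emph{weight} is the vector $\alpha$ with
$\alpha_x=\#\{t:x_t=x\}$. Note that $\alpha_x$ is both the degree of the
monomial in the $x$-th row of $[b,Z_1,\dots,Z_N]$ and its degree in the $x$-th
columns of $c,Z_1,\dots,Z_N$.

\begin{lemma}\label{l:walk}
There is a monomial of $\Phi$, of weight $\lambda$ say, with the following
properties.
\begin{enumerate}
\item[(a)] $\sum_{x>\rho_0}\lambda_x\le M/2$.
\item[(b)] If $\rho_0\le\rho<s$ and a monomial of $\Phi$ has weight $\alpha$
with $\alpha_x=\lambda_x$ for all $x\le\rho$, then $\alpha_{\rho+1}\le M/\rho$.
\item[(c)] Its walk has $x_0=x_m=1$, and
$\max(x_{t-1},x_t)\le N\min(x_{t-1},x_t)+1$ for all $t$.
\end{enumerate}
\end{lemma}

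\begin{proof}
Among the weights occurring in $\Phi$, take those that maximize
$\alpha_1+\dots+\alpha_{\rho_0}$, and let $\lambda$ be the lexicographically
largest of them. The set of weights is invariant under permutations, so
$\lambda$ is non-increasing. In (b) we therefore have
$\alpha_{\rho+1}\le\lambda_{\rho+1}\le M/\rho$.

To prove (a), write $\Phi=p[Z,bc]$, where $j=1$ and $p\in\mathcal T$ is non-zero
and involves only $M$-cycles. Then $\omega(p)=\pm p$, so there is a partition
$\mu$ with $p\varepsilon_\mu\ne0$ and $p\varepsilon_{\mu'}\ne0$. By
Lemma~\ref{l:dict}(ii), both $\mu$ and $\mu'$ occur as weights. Since
$(\rho_0+1)^2>M$, the first $\rho_0$ rows and the first $\rho_0$ columns cover
the diagram of $\mu$. So one of $\mu,\mu'$ has at least $M/2$ boxes in its first
$\rho_0$ rows, and (a) follows.

For (c), let $\Phi_\alpha$ be the part of $\Phi$ of weight $\alpha$. For
$x\ne y$, let $\mathsf L_{xy}$ be the derivation that generates adding row $x$
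to row $y$ in $[b,Z_1,\dots,Z_N]$. Let $\mathsf R_{xy}$ generate adding column
$y$ to column $x$ in $c,Z_1,\dots,Z_N$. The first changes the vector of row
degrees by $\be_x-\be_y$ and preserves column degrees. The second changes the
vector of column degrees by $\be_y-\be_x$ and preserves row degrees. Invariance
of $\Phi$ under similarity gives $\mathsf L_{xy}\Phi=\mathsf R_{xy}\Phi$. For
$x<y$ the choice of $\lambda$ implies $\Phi_{\lambda+\be_x-\be_y}=0$. Comparing
degrees, we obtain
$$
\mathsf L_{xy}\Phi_\lambda=\mathsf R_{xy}\Phi_{\lambda+\be_x-\be_y}=0,\qquad
\mathsf R_{yx}\Phi_\lambda=\mathsf L_{yx}\Phi_{\lambda+\be_x-\be_y}=0 .
$$
Hence $\Phi_\lambda(LZU,Lb,cU)=\Phi_\lambda(Z,b,c)$ for all lower unitriangular
$L$ and upper unitriangular $U$.

Take a generic point $(Z,b,c)$, so that $\Phi_\lambda\ne0$ there. By Gaussian
elimination we can choose $L$ so that
$$
L\,[\,b,\ Z_1\be_1,\dots,Z_N\be_1,\ Z_1\be_2,\dots,Z_N\be_2,\ \dots]
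$$
has zeros below the main diagonal. Then $Lb\in\C\be_1$, and $(LZ_i)_{xy}=0$ for
$x>Ny+1$. In the same way we can choose $U$ so that $cU\in\C\be_1^*$ and
$(Z_iU)_{xy}=0$ for $y>Nx+1$. The first pattern of zeros survives right
multiplication by $U$, and the second survives left multiplication by $L$. So
$\Phi_\lambda$ is non-zero at a point with both patterns, and a monomial of
$\Phi_\lambda$ that does not vanish there satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PI}]
Only the lower bound remains. Put $\ell=\log_2n$. The bound is negative if
$\ell<256$, so we assume $\ell\ge256$. Homogeneous components of identities are
identities. Hence $\M_n$ has a non-zero homogeneous identity $f$ of degree
$m=\delta_N(n)$. By \cite{AL} and the upper bound, $M=m+1$ satisfies
$n\le M\le4n\ell$. Let $\mathfrak w$ be the monomial given by
Lemma~\ref{l:walk}, and let $j(\rho)$ be the number of steps of its walk with
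$x_{t-1}>\rho\ge x_t$. The walk is closed, so it crosses the threshold between
$\rho$ and $\rho+1$ exactly $2j(\rho)$ times.

We claim that for $\rho_0\le\rho\le n$ and every integer $d\ge1$,
\begin{equation}\label{cross}
j(\rho)\ge n-(N+1)\rho-\frac Md-\frac{8dNM^2}{\rho^2}.
\end{equation}
Write
$$
Z_i=\begin{pmatrix}A_i&\Gamma_i\\B_i&D_i\end{pmatrix},\qquad
A_i\in\C^{\rho\times\rho}.
$$
Let $\beta_1,\dots,\beta_{N\rho}$ be the columns of the $B_i$, and let
$\gamma_1,\dots,\gamma_{N\rho}$ be the rows of the $\Gamma_i$. The entry
$f(Z)_{11}$ is a polynomial in the entries of the $A_i$ and the quantities
$\gamma_xD^w\beta_y$. Collect its monomials that have the same degree as
$\mathfrak w$ in each entry of $A$, in each vector $\beta_y$, in each vector
$\gamma_x$, and in $D$. Removing their common factor in $A$ leaves a non-zero
polynomial $P(D,\beta,\gamma)$.

This $P$ has the form required in Lemma~\ref{l:key}, with $j=j(\rho)$ factors
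and total word length $m'$, where $m'+j\le M\le s-\rho$. The collected monomials
have the same degrees as $\mathfrak w$ in the first $\rho$ rows. By
Lemma~\ref{l:walk}(b), $P$ has degree at most $k=\lfloor M/\rho\rfloor$ in the
first row of $[D,\beta]$.

Put $r=\lfloor j+m'/d+8dNk^2\rfloor$ and suppose that $(N+1)\rho+r\le n$. If all
rows of the $D_i$ after the $r$-th are zero, then the subspace
$$
\C^\rho\oplus\bigl(\C^r+\operatorname{span}(\beta_1,\dots,\beta_{N\rho})\bigr)
$$
contains $\be_1$ and the ranges of all $Z_i$. It is thus invariant and of
dimension at most $n$, so $f(Z)\be_1=0$. These $Z$ form a coordinate subspace of
$\M_s$, so each monomial of $f(Z)_{11}$ vanishes on it. Then so does $P$, which
contradicts Lemma~\ref{l:key}. Hence $(N+1)\rho+r>n$, and \eqref{cross} follows.

Take $d=\lceil\ell^2\rceil$. Then \eqref{cross} gives
\begin{equation}\label{range}
j(\rho)\ge n\Bigl(1-\frac2\ell-\frac4\ell-\frac{256}{\ell^2}\Bigr)
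\ge n\Bigl(1-\frac7\ell\Bigr)
\qquad\text{for }\ \ell^3\sqrt{Nn}\le\rho\le\frac n{N\ell}.
\end{equation}
Note that $\ell^3\sqrt{Nn}>\rho_0$. Define $\rho_{t+1}=N\rho_t+1$. The numbers
$\rho_t+\frac1{N-1}$ form a geometric progression with ratio $N$. So the number
of $t\ge1$ for which $\rho_t$ lies in the range \eqref{range} is at least
$$
\log_N\frac{n/(N\ell)}{\ell^3\sqrt{Nn}}-2\ \ge\ \tfrac12\log_Nn-4\log_N\ell-4 .
$$

Let $t\ge1$, and consider a step of the walk with endpoints $x\le\rho_t<y$. By
Lemma~\ref{l:walk}(c) we have $y\le Nx+1$, so $\rho_{t-1}<x\le\rho_t$. Hence the
step determines $t$, and both its endpoints exceed $\rho_0$. By
Lemma~\ref{l:walk}(a) there are at most $M/2$ such steps. Therefore
\begin{align*}
M\ \ge\ 4\sum_{t\ge1}j(\rho_t)
&\ \ge\ 4n\Bigl(1-\frac7\ell\Bigr)\Bigl(\tfrac12\log_Nn-4\log_N\ell-4\Bigr)\\
&\ \ge\ 2n\log_Nn-16\,n\log_N\ell-30\,n,
\end{align*}
where we used $\log_Nn\le\ell$. Since $\delta_N(n)=M-1$, the proof is complete.
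\end{proof}

\begin{remark}
Theorem~\ref{PI} says that a non-zero complex polynomial of degree $m$ in a
fixed number $N$ of non-commuting variables takes a non-zero value on matrices
of size $(1+o(1))\,m/(2\log_Nm)$, and that this size is asymptotically optimal.
The size obtained from the Amitsur--Levitzki theorem is $\lfloor m/2\rfloor+1$;
compare \cite{BW}.
\end{remark}

\section{Proof of Theorems~\ref{main} and~\ref{diag}}
\label{s:proofs1,4}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) All words of length at least $n$ vanish on $\Nilp_N(n)$. Let
$w=i_1\cdots i_t$ with $t<n$, and put
$Z_i=\sum_{x:\,i_x=i}\be_x\be_{x+1}^*$. Then $Z\in\Nilp_N(n)$ and
$f(Z)_{1,t+1}=f_w$ for every polynomial $f$. So $\Nilp_N(n)$ has no non-zero
homogeneous identity of degree less than $n$, and condition (b) of
Theorem~\ref{fixed} reads $K^{[n-1]}\ge0$. For $n\le m$, the series with
$K_{w,w}=-I$ for one word $w$ of length $m$ and all other coefficients zero is
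positive on $\Nilp_N(n)$, while $K^{[m]}\not\ge0$.

(ii) A ball in $\M_n$ has the same identities as $\M_n$. If $\delta_N(n)>m$,
then every $h$ supported on words of length at most $m$ satisfies the condition
in Theorem~\ref{fixed}(b). So positivity on a ball implies $K^{[m]}\ge0$. If
$\delta_N(n)\le m$, let $f\ne0$ be an identity of degree at most $m$, and put
$K_{w,w'}=-f_w\overline{f_{w'}}\,I$. This hereditary polynomial vanishes on
$\M_n\times\M_n$, while $K^{[m]}\not\ge0$. Thus
$\nu_N(m)=\min\{n:\delta_N(n)>m\}$.

For $n=\nu_N(m)$ and large $m$ we have $\delta_N(n-1)\le m<\delta_N(n)$.
Theorem~\ref{PI} gives $m=2n\log_Nn+O(n\log\log n)$. Hence
$\log n=\log m+O(\log\log m)$, and the asymptotic formula follows.
\end{proof}

For Theorem~\ref{diag} we combine Hankel realizations \cite{Fli} with a
rescaling similar to the one in the proof of \cite[Theorem 3]{KV}. The rank
count in the homogeneous case is that of Nisan \cite{Nis}.

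\begin{proof}[Proof of Theorem~\ref{diag}]
Let $h=(h_w)$ be a family in $\E$ supported on words of length at most $m$. For
$v\in\free_N$ define the shifted family $h^v$ by $h^v_u=h_{uv}$, and call the
dimension of the span of all $h^v$ the \emph{rank} of $h$. The set
$\mathcal R_n$ of families of rank at most $n$ is closed and invariant under
multiplication by scalars.

We have $h\in\mathcal R_n$ if and only if
\begin{equation}\label{real}
h_w=XA^wb\qquad(w\in\free_N)
\end{equation}
for some $A\in\Nilp_N(n,m+1)$, $b\in\C^n$ and linear $X:\C^n\to\E$. Indeed,
\eqref{real} shows that $h^v$ depends linearly on $A^vb\in\C^n$. Conversely, on
the span of the $h^v$ take $(A_if)_u=f_{ui}$, $Xf=f_\emptyset$ and $b=h$, and
pad with zeros.

We claim that $K(Z,Z)\ge0$ on $\Nilp_N(n,m+1)$ if and only if
$\mathfrak q_K\ge0$ on $\mathcal R_n$. For
$\xi=\sum_xX\be_x\otimes\be_x\in\E\otimes\C^n$ we have
$$
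\langle K(Z,Z)\xi,\xi\rangle=\sum_{y=1}^n
\mathfrak q_K\bigl((X\overline Z^{\,w}\be_y)_w\bigr),
$$
where the bar denotes entrywise conjugation. This proves the ``if'' part. For
the converse, let $h\ne0$ be as in \eqref{real}. After a similarity we may
assume $b=\be_1$. Put $G=\operatorname{diag}(1,\epsilon,\dots,\epsilon)$, and
apply the last formula with $\overline Z=G^{-1}AG$ and with $XG$ in place of
$X$. The right-hand side becomes $\mathfrak q_K(h)+O(\epsilon^2)$. Letting
$\epsilon\to0$ proves the claim.

Let $0\le t_0\le m+1$. The shifts $h^v$ with $|v|\ge t_0$ are supported on words
of length at most $m-t_0$. So the rank of $h$ is at most
$\sum_{t<t_0}N^t+\sum_{t=t_0}^meN^{m-t}$, which equals $\tau$ for a suitable
$t_0$. Thus every $h$ lies in $\mathcal R_\tau$, and the first assertion
follows.

For the second, take a generic unit vector $h^0$ supported on words of length
exactly $m$, with values in a subspace of $\E$ of dimension $\min(e,N^m)$. For
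each $t$, its shifts by words of length $t$ are the columns of a generic matrix,
and they span a space of dimension $\min(N^t,eN^{m-t})$. These spaces have
disjoint supports, so $h^0$ has rank $\tau$. Hence
$\theta=1-\operatorname{dist}(h^0,\mathcal R_{\tau-1})^2<1$, and
$|\langle h,h^0\rangle|^2\le\theta\|h\|^2$ for all $h\in\mathcal R_{\tau-1}$.
Let $K$ be the hereditary polynomial with coefficient matrix
$K^{[m]}=\theta I-h^0(h^0)^*$. Then $\mathfrak q_K\ge0$ on
$\mathcal R_{\tau-1}$, while $\mathfrak q_K(h^0)=\theta-1<0$. By the claim, $K$
has the required properties.
\end{proof}

\end{document}
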